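\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{remark}{Remark}
\newcommand{\Hol}{\textup{H\"ol}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Ha}{\mathcal H_\alpha}
\newcommand{\Da}{\Delta_\alpha}
\newcommand{\Sc}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Sharp quantum metrics from fractional Laplacians]{Sharp Schatten estimates and quantum metrics for fractional Laplacians}
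\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact Ahlfors $Q$-regular space, we prove that the Schatten $p$-norm of the commutator of a fractional Dirichlet Laplacian with a continuous function is equivalent to a Besov seminorm whenever $2Q/(Q+2)<p<\infty$. This range is optimal for every $Q$. For the Monge--Kantorovi\v{c} metrics of Gerontogiannis and Mesland, we deduce the exact range of exponents and a formula, up to constants, on the whole state space. Their restrictions to points are comparable to a snowflake of the original metric, uniformly up to $p=\infty$, which answers a question of these authors. Finally, we characterise the operator norm of the commutator and show that the resulting Connes metric is not a bi-Lipschitz invariant.
\end{abstract}

\maketitle

\section*{Introduction}

Following Connes \cite{Connes} and Rieffel \cite{Rie}, one measures distances between states by testing them on functions whose commutator with a fixed operator is small. Gerontogiannis and Mesland \cite{GM} carried this out on every compact Ahlfors regular space, using a fractional Laplacian and Schatten norms. In this paper we determine which metrics their construction produces, and for which exponents it works.

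Let $(X,d,\mu)$ be a compact Ahlfors $Q$-regular metric-measure space. Fix $0<\alpha<1$ and write $s=2\alpha$. The fractional Dirichlet Laplacian $\Da$ is the positive self-adjoint operator on $L^2(X,\mu)$ associated with the form
\[
\E(u,v)=\frac12\iint\frac{(u(x)-u(y))\overline{(v(x)-v(y))}}{d(x,y)^{Q+s}}\dd\mu(x)\dd\mu(y)
\]
on $\Ha=\{u\in L^2:\E(u,u)<\infty\}$. If multiplication by $f\in C(X)$ preserves $\Dom\Da$ and $[\Da,f]$ extends to a bounded operator, we denote the extension by $T_f$ and put $L_p(f)=\|T_f\|_{\Sc_p}$. Here $0<p\le\infty$, and $p=\infty$ stands for the operator norm. Otherwise we put $L_p(f)=\infty$. For $s<\beta\le1$ and states $\varphi,\psi$ of $C(X)$, set
\[
\rho_p(\varphi,\psi)=\sup\{|\varphi(f)-\psi(f)|:f\in\Hol_\beta(X,d),\ L_p(f)\le1\}.
\]
Two exponents will be critical:
\[
p_*=\frac{2Q}{Q+2},\qquad p_c=\frac{Q}{\beta-s}.
\]
Note that $p_*<Q<p_c$.

The main theorem of \cite{GM} states that $\rho_p$ metrises the weak $*$-topology for finite $p>\max\{(\lceil Q/\beta\rceil+1)p_c,1\}$, or for finite $p>p_c$ when $p_c\geq2$, and that
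\[
c_p\,d(x,y)^\beta\le\rho_p(\delta_x,\delta_y)\le C_p\,d(x,y)^{s}.
\]
The two exponents do not match, and $C_p\to\infty$ as $p\to\infty$. The first remark in \cite{GM} asks whether $C_p$ can be taken bounded, so that $\lim_p\rho_p$ also metrises the weak $*$-topology. Our first result identifies the seminorm itself, with no H\"older assumption on $f$ and no restriction to $s<1$.

\begin{thmA}[Theorem \ref{thm:A} and Example \ref{ex:sharp}]
Let $0<\alpha<1$ and $p_*<p<\infty$. For every $f\in C(X)$,
\[
L_p(f)\simeq|f|_p:=\left(\iint\frac{|f(x)-f(y)|^p}{d(x,y)^{2Q+sp}}\dd\mu(x)\dd\mu(y)\right)^{1/p}.
\]
For all $Q$ and $\alpha$ there is an Ahlfors $Q$-regular space on which this fails for every $p\le p_*$.
\end{thmA}

The right side is the seminorm of the Besov space $B^{s+Q/p}_{p,p}(X)$. When $Q<2$, the theorem includes the trace class and an interval of exponents below $1$.

For the next statement, let $\D=\bigcup_n\D_n$ be a system of dyadic cubes, with side lengths $\ell_I$. Let $(\zeta_I)_{I\in\D_n}$ be Lipschitz partitions of unity adapted to it, as in Subsection \ref{sec:states}.

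\begin{thmB}[Propositions \ref{prop:range}, \ref{prop:points} and \ref{prop:formula}]
Let $0<s<\beta\le1$. On every $X$ the following hold.
\begin{enumerate}[(1)]
\item $L_p$ is finite on $\Hol_\beta(X,d)$ if and only if $p>p_c$. At the endpoint, the singular values of $T_f$ are $O(n^{-1/p_c})$.
\item For $p_c<p\le\infty$, the metric $\rho_p$ generates the weak $*$-topology, and $\rho_p\to\rho_\infty$ uniformly. For each $p_0>p_c$ there are $c,C>0$ such that
\[
c\,d(x,y)^s\le\rho_p(\delta_x,\delta_y)\le C\,d(x,y)^s\qquad(x,y\in X,\ p_0\le p\le\infty).
\]
\item If $p_c<p<\infty$ and $q$ is the conjugate exponent of $\max\{p,1\}$, then for all states
\[
\rho_p(\varphi,\psi)\simeq\big\|\big(\ell_I^s\,(\varphi-\psi)(\zeta_I)\big)_{I\in\D}\big\|_{\ell^q}.
\]
\end{enumerate}
\end{thmB}

Part (2) answers the question above. Part (3) is a counterpart, up to constants and on every $X$, of the exact formula in \cite[Theorem B]{GM}, which concerns $p=2$ and spaces whose walk dimension exceeds $Q$.

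By Theorem A, a bi-Lipschitz change of $d$ changes $\rho_p$ only by a bounded factor when $p$ is finite. One would expect the same for $p=\infty$. Indeed, on the line the results of Murray \cite{Mu} and Strichartz \cite{St} describe the operator norm by a Carleson condition on $|f(x)-f(y)|^2/|x-y|^{1+2s}$. We show that no such description holds in general.

\begin{thmC}[Proposition \ref{prop:T1} and Theorem \ref{thm:C}]
Let $0<s<\beta\le1$.
\begin{enumerate}[(1)]
\item For $f\in\Hol_\beta(X,d)$ we have $L_\infty(f)\simeq\Hol_s(f)+\|\Da f\|_{\BMO}$.
\item There are two bi-Lipschitz equivalent metrics on a Cantor set, Ahlfors regular for the same measure, whose metrics $\rho_\infty$ are not bi-Lipschitz equivalent.
\end{enumerate}
\end{thmC}

\subsection*{Earlier work and methods}
On $\mathbb R^n$, the Besov characterisation is due to Janson and Peetre \cite{JP}, following Peller \cite{Pe} and Janson and Wolff \cite{JW}. The weak-type endpoint is due to Frank, Sukochev and Zanin \cite{FSZ}. On spaces of homogeneous type, Hyt\"onen \cite{H} treats singular integrals, and Hyt\"onen and Wu \cite{HW} treat operators of negative order; the latter paper explicitly leaves positive order aside. For Lipschitz kernels, the equivalence in \cite{H} holds for $p>\max\{p_*,1\}$. Thus the exponent $p_*$ already occurs there, while the case $p\le1$ is not covered.

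In our setting, the inequality $|f|_p\lesssim L_p(f)$ appears in the proof of \cite[Proposition 2.20]{GM}, for H\"older functions and the exponents allowed there. On shift spaces, Goffeng and Masters \cite{GoM} control H\"older constants by operator norms of weighted commutators, as part of their construction of quantum metrics on Cuntz--Krieger algebras.

Our upper bound for $p>2$ follows the Carleson measure method of Rochberg and Semmes \cite{RS}. Our test functions come from the median method \cite{LOR}, which is also used in \cite{GM}. Part (3) of Theorem B is obtained from Theorem A by an atomic decomposition of a standard kind, and part (1) of Theorem C is an application of the $T1$ theorem. The main new step is the lower bound for $p<2$. The usual argument by duality stops at $p>1$, and we replace it by a count of singular values. The other new ingredients are the three constructions that prove optimality and non-invariance.

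\section{Preliminaries}

\subsubsection*{Notation}
Implicit constants may depend on $(X,d,\mu)$ and on the exponents, but not on functions, cubes or generations. After rescaling, we assume $\diam X=1$. Ahlfors regularity means that $\mu(B(x,r))\simeq r^Q$ for $0<r\le1$. We write $\Hol_\gamma(f)$ for the $\gamma$-H\"older constant of $f$, and
\[
k(x,y)=d(x,y)^{-Q-s},\qquad K_f(x,y)=(f(x)-f(y))k(x,y).
\]
For a compact operator $T$, let $\mathcal N(\tau,T)$ be the number of its singular values exceeding $\tau$. We use
\begin{equation}\label{eq:count}
\|T\|_{\Sc_p}^p=p\int_0^\infty\tau^{p-1}\mathcal N(\tau,T)\dd\tau\simeq\sum_{j\in\mathbb Z}2^{jp}\mathcal N(2^j,T).
\end{equation}
By concavity of $t^{p/2}$, every orthonormal basis $(h_i)$ satisfies
\begin{equation}\label{eq:basis}
\|T\|_{\Sc_p}^p\le\sum_i\|Th_i\|^p\qquad(0<p\le2).
\end{equation}

\subsection{Dyadic cubes}
By \cite{Ch,HK}, there are $0<\theta<1$ and nested finite Borel partitions $\D_n$ of $X$, with $\D_0=\{X\}$, such that each $I\in\D_n$ has a centre $z_I$ with
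\[
B(z_I,c_1\theta^n)\subset I\subset B(z_I,C_1\theta^n).
\]
Put $\ell_I=\theta^n$. Then $\mu(I)\simeq\ell_I^Q$ and $\#\D_n\simeq\theta^{-nQ}$. Cubes of different generations are regarded as distinct. We write $I^{(l)}$ for the $l$-th ancestor of $I$, with $I^{(l)}=X$ for $l\ge n$, and $J_n(x)$ for the cube of $\D_n$ containing $x$.

Two cubes of $\D_n$ are \emph{neighbours} if their distance is at most $\theta^n$. Let $I^*$ be the union of the neighbours of $I$. It contains every point within $\ell_I$ of $I$, has diameter at most $C_2\ell_I$, and is contained in $(I^{(1)})^*$. The sets $I^*$ of one generation have bounded overlap.

Let $W_n$ be the set of $(x,y)$ such that $J_n(x),J_n(y)$ are neighbours and $J_{n+1}(x),J_{n+1}(y)$ are not. The sets $W_n$ are symmetric and partition the complement of the diagonal. Each is a union of products of cubes of $\D_{n+1}$, and $\theta^{n+1}<d(x,y)\lesssim\theta^n$ on $W_n$.

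For a non-negative sequence $c=(c_I)_{I\in\D}$, $l\geq 0$ and $I\in\D_n$, define
\[
(A_lc)_I=c_{I^{(l)}},\qquad (M_lc)_I=\max_Jc_J,\qquad (S_lc)_I=\Big(\sum_Jc_J^2\Big)^{1/2},
\]
where $J$ ranges over the cubes of $\D_{n+l}$ contained in $I^*$. Counting how often each cube occurs gives
\begin{equation}\label{eq:ops}
\|A_lc\|_p\lesssim\theta^{-lQ/p}\|c\|_p,\qquad\|M_lc\|_p\lesssim\|c\|_p,\qquad\|S_lc\|_p\lesssim\|c\|_p.
\end{equation}
The first two bounds hold for $0<p\le\infty$, and the third for $0<p\le2$.

\subsection{Oscillations}
For $f\in C(X)$ and $0<q<\infty$, put
\[
a_I=a_I(f)=\ell_I^{-s}\sup_{x,y\in I^*}|f(x)-f(y)|,\qquad
c^{(q)}_I=\ell_I^{-s}\min_{m\in\mathbb C}\Big(\frac1{\mu(I^*)}\int_{I^*}|f-m|^q\dd\mu\Big)^{1/q}.
\]
Then $\|a\|_\infty\simeq\Hol_s(f)$, and
\begin{equation}\label{eq:size}
|K_f(x,y)|\lesssim\theta^{-nQ}a_{J_n(x)}\qquad((x,y)\in W_n).
\end{equation}

\begin{lemma}\label{lem:osc}
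We have $a\lesssim\sum_{l\ge0}\theta^{ls}M_lc^{(q)}$ entrywise. Moreover, $\|a\|_p\simeq|f|_p$ for $0<p<\infty$.
\end{lemma}

\begin{proof}
Write $c=c^{(q)}$ and let $m_I$ be a minimiser. If $J$ is a neighbour or a child of $I$, averaging over $J\subset I^*\cap J^*$ gives $|m_I-m_J|\lesssim\ell_I^s(c_I+c_J)$. For $I\in\D_n$ and $x\in I^*$, apply this along the chain $I,J_n(x),J_{n+1}(x),\dots$. All these cubes lie in $I^*$, and $m_{J_j(x)}\to f(x)$ by continuity. Hence
\[
|f(x)-m_I|\lesssim\ell_I^s\sum_{l\geq0}\theta^{ls}(M_lc)_I,
\]
which is the first assertion. Taking $q=p$ and using \eqref{eq:ops},
\[
\|a\|_p^p\lesssim\|c^{(p)}\|_p^p\lesssim\sum_n\theta^{-n(2Q+sp)}\iint_{d(x,y)\le C_2\theta^n}|f(x)-f(y)|^p\dd\mu\dd\mu\lesssim|f|_p^p.
\]
The reverse inequality follows by splitting the integral defining $|f|_p^p$ over the sets $W_n$.
\end{proof}

\section{Commutators with the fractional Dirichlet Laplacian}

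\subsection{The commutator and its kernel}
Let $T_{f,n}$ be the integral operator with kernel $K_f1_{W_n}$.

\begin{lemma}\label{lem:kernel}
Let $f\in C(X)$.
\begin{enumerate}[(1)]
\item If $\Hol_s(f)<\infty$ and $\sum_nT_{f,n}$ converges weakly to a bounded operator $T$, then $T_f$ exists and equals $T$.
\item If $f$ is real and $T_f$ exists, then $\langle T_fu,v\rangle=-\langle T_fv,u\rangle$ for real $u,v\in L^2$. If, in addition, $E_\pm$ are disjoint Borel sets with $K_f\ge0$ on $E_+\times E_-$, then
\[
\langle T_f1_{E_-},1_{E_+}\rangle=\int_{E_+}\int_{E_-}K_f(x,y)\dd\mu(y)\dd\mu(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $f$, and hence $\bar f$, multiplies $\Ha$ into itself. Expanding the integrands gives, for $u,v\in\Ha$,
\begin{equation}\label{eq:form}
\E(fu,v)-\E(u,\bar fv)=\frac12\iint K_f(x,y)\big(u(y)\overline{v(x)}-u(x)\overline{v(y)}\big)\dd\mu\dd\mu,
\end{equation}
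and the integral converges absolutely.

In case (1) we have $\sup_x\int|f(x)-f(y)|^2k(x,y)\dd\mu(y)<\infty$, so $f$ multiplies $\Ha$. By dominated convergence and the symmetry of $W_n$, the right side of \eqref{eq:form} is $\langle Tu,v\rangle$. For $u\in\Dom\Da$ this reads $\E(fu,v)=\langle f\Da u+Tu,v\rangle$ for all $v\in\Ha$, which proves (1).

In case (2), multiplication by $f$ is bounded on $L^2$ and on $\Dom\Da$. By interpolation it is bounded on $\Ha=\Dom\Da^{1/2}$. The left side of \eqref{eq:form} equals $\langle T_fu,v\rangle$ for $u\in\Dom\Da$, and so for all $u\in\Ha$. Antisymmetry follows by density.

Since $\alpha<1$, Lipschitz functions lie in $\Ha$. For Lipschitz $u,v$ with disjoint supports, \eqref{eq:form} gives $\langle T_fu,v\rangle=\iint K_f(x,y)u(y)\overline{v(x)}$. Approximation extends this to indicators of disjoint compact sets. Inner regularity and monotone convergence then extend it to $E_\pm$.
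\end{proof}

In particular, if $a\in\ell^2$, then $K_f\in L^2(X\times X)$ by \eqref{eq:size}, and $T_f$ is the Hilbert--Schmidt operator with this kernel.

\subsection{Upper Schatten estimates}
Fix $l_0$ with $\theta^{-l_0}\ge2C_2$, and define
\[
\Phi c=\sum_{l\ge0}\theta^{l(1+Q/2)}A_lc+\sum_{l\ge0}\theta^{lQ/2}A_{l_0}S_lc.
\]
By \eqref{eq:ops}, $\Phi$ is bounded on $\ell^p$ for $p_*<p\le2$. Indeed, $p>p_*$ is equivalent to $1+Q/2>Q/p$.

\begin{lemma}\label{lem:column}
Assume $a\in\ell^2$. Let $I\in\D_n$, and let $u$ vanish outside $I^*$ and satisfy $|u|\lesssim\mu(I)^{-1/2}$. If $\int u\dd\mu=0$ or $n=0$, then $\|T_fu\|_2\lesssim(\Phi a)_I$.
\end{lemma}

\begin{proof}
Let $I'=I^{(l_0)}\in\D_{n'}$ and $x\in I'^*$. Split $\int_{I^*}|K_f(x,y)|\dd\mu(y)$ over the sets $W_m$. The terms with $m<n'$ together contribute $\lesssim a_{I'}$, because $d(x,y)>\theta^{n'}$ there. For $m\ge n'$ we use \eqref{eq:size}. Thus
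\[
|T_fu(x)|\lesssim\theta^{-nQ/2}\Big(a_{I'}+\sum_{m\ge n'}a_{J_m(x)}\Big),
\]
and therefore
\[
\|T_fu\|_{L^2(I'^*)}\lesssim\sum_{l\ge0}\theta^{lQ/2}(S_la)_{I'}.
\]

The rest of $X$ is the union of the shells $(I^{(l+1)})^*\setminus(I^{(l)})^*$ with $l_0\le l<n$. For $x$ in such a shell and $y\in I^*$, we have $d(x,y)\simeq d(x,z_I)\simeq\theta^{n-l}$. Consequently,
\begin{align*}
|K_f(x,y)-K_f(x,z_I)|&\le|f(y)-f(z_I)|k(x,y)+|f(x)-f(z_I)|\,|k(x,y)-k(x,z_I)|\\
&\lesssim\theta^{-(n-l)Q}\big(\theta^{ls}a_I+\theta^la_{I^{(l+1)}}\big).
\end{align*}
Now $u$ has mean zero, $\|u\|_1\lesssim\theta^{nQ/2}$, and the shell has measure $\lesssim\theta^{(n-l)Q}$. So the $L^2$-norm of $T_fu$ on the shell is $\lesssim\theta^{lQ/2}(\theta^{ls}a_I+\theta^la_{I^{(l+1)}})$. Summing over $l$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:upper}
For $p_*<p<\infty$ we have $L_p(f)\lesssim\|a\|_p$.
\end{prop}

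\begin{proof}
Assume $a\in\ell^p$, and first let $p\le2$. Take a Haar basis of $L^2$. It consists of a constant and, for each cube $I$, boundedly many mean-zero functions supported in $I$ and constant on its children. These are $\lesssim\mu(I)^{-1/2}$ in modulus. By \eqref{eq:basis} and Lemma \ref{lem:column},
\[
L_p(f)\lesssim\|\Phi a\|_p\lesssim\|a\|_p.
\]

Now let $p>2$. Put $b_I=\mu(I)^{-1}\sum_Ja_J\mu(J)$, where $J$ runs over $I$ and its descendants. By Jensen's inequality, the descendants of order $l$ contribute a sequence of $\ell^p$-norm $\lesssim\theta^{lQ/p}\|a\|_p$. Hence $a\le b$ and $\|b\|_p\lesssim\|a\|_p$.

For $I\in\D_n$, let $K_I$ be the restriction of $K_f$ to $W_n\cap(I\times X)$. These kernels have disjoint supports, and $|K_I|\lesssim a_I\mu(I)^{-1}1_{I\times I^*}$. Fix $\tau>0$. Grouping the cubes with $b_J\le\tau$ under the maximal ones shows that, for every $I$, the sum of $a_J\mu(J)$ over such cubes descending from $I$ is at most $\tau\mu(I)$. The dyadic Carleson embedding and the $L^2$-boundedness of the Hardy--Littlewood maximal operator $\mathrm M$ give
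\[
\sum_{b_I\le\tau}\iint|K_I(x,y)u(y)v(x)|\dd\mu\dd\mu\lesssim\sum_{b_I\le\tau}a_I\mu(I)\inf_I(\mathrm Mu\,\mathrm Mv)\lesssim\tau\|u\|_2\|v\|_2.
\]
Taking $\tau=\|b\|_\infty$ and using Lemma \ref{lem:kernel}(1), we see that $T_f$ exists and has kernel $K_f$.

For general $\tau$, the kernel $\sum_{b_I>\tau}K_I$ has squared Hilbert--Schmidt norm $\lesssim\sum_{b_I>\tau}b_I^2$. So, for a constant $C$,
\[
\mathcal N(C\tau,T_f)\lesssim\tau^{-2}\sum_{b_I>\tau}b_I^2.
\]
Since $p>2$, formula \eqref{eq:count} yields $L_p(f)^p\lesssim\|b\|_p^p$.
\end{proof}

\subsection{Lower Schatten estimates}

\begin{prop}\label{prop:lower}
For $p_*<p\le\infty$ we have $\|a\|_p\lesssim L_p(f)$. In particular,
\begin{equation}\label{eq:holder}
\Hol_s(f)\lesssim L_\infty(f)\qquad(f\in C(X)).
\end{equation}
\end{prop}

\begin{proof}
Assume $L_p(f)<\infty$. As $\Da$ commutes with complex conjugation, we may take $f$ real. Write $T=T_f$.

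The measure $\mu$ has no atoms. So each $I^*$ splits into sets $E_+,E_-$ of equal measure, with $f\ge m$ on $E_+$ and $f\le m$ on $E_-$, where $m$ is a median of $f$ on $I^*$. Define the unit vectors and numbers
\[
u_I=\frac{1_{E_-}-1_{E_+}}{\mu(I^*)^{1/2}},\qquad v_I=\frac{1_{I^*}}{\mu(I^*)^{1/2}},\qquad t_I=\langle Tu_I,v_I\rangle.
\]
By Lemma \ref{lem:kernel}(2),
\[
t_I=\frac2{\mu(I^*)}\int_{E_+}\int_{E_-}K_f\dd\mu\dd\mu\gtrsim\ell_I^{-Q-s}\int_{I^*}|f-m|\dd\mu\gtrsim c_I^{(1)}.
\]
Lemma \ref{lem:osc} therefore gives
\begin{equation}\label{eq:at}
a\lesssim\sum_{l\ge0}\theta^{ls}M_lt.
\end{equation}
By \eqref{eq:ops}, it remains to prove $\|t\|_p\lesssim\|T\|_{\Sc_p}$.

\medskip
\noindent\textbf{Claim 1:} \emph{The matrix $\Gamma_{IJ}=\langle v_I,v_J\rangle^2$ is bounded on $\ell^2(\D)$.}
\medskip

Consider the entries for which $J$ is $l$ generations finer than $I$. They are $\lesssim\theta^{lQ}$, and they vanish unless $I^*\cap J^*\ne\varnothing$. This part of $\Gamma$ has row sums $\lesssim1$ and column sums $\lesssim\theta^{lQ}$, so its norm is $\lesssim\theta^{lQ/2}$. Sum over $l$ and use symmetry.

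\medskip
\noindent\textbf{Claim 2:} \emph{For $2\le p\le\infty$ we have $\|t\|_p\lesssim\|T\|_{\Sc_p}$.}
\medskip

Since $|u_I|=v_I$, the Gram matrix in $\Sc_2$ of the rank-one operators $\langle\cdot,u_I\rangle v_I$ is dominated entrywise by $\Gamma$. Thus the linear map $V\mapsto(\langle Vu_I,v_I\rangle)_I$ is bounded from $\Sc_2$ to $\ell^2$. It is also a contraction from the bounded operators to $\ell^\infty$. Interpolation proves the claim.

\medskip
From now on let $p_*<p<2$. Then $T\in\Sc_2$, so $t$ and $a$ lie in $\ell^2$. Given $R\ge1$, call $I$ \emph{good} if $\|Tu_I\|\le Rt_I$. Put $g_I=t_I$ for good $I$, and $g_I=0$ otherwise.

\medskip
\noindent\textbf{Claim 3:} \emph{We have $\|g\|_p^p\lesssim R^4\|T\|_{\Sc_p}^p$.}
\medskip

Let $\tau>0$, and let $\mathcal F$ be the finite set of cubes with $2\tau\le g_I<4\tau$. Let $P$ be the spectral projection of $|T^*|$ for $(\tau,\infty)$. Its rank is $\mathcal N(\tau,T)$, and $\|(1-P)T\|\le\tau$. For $I\in\mathcal F$,
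\[
\tau\le|\langle Tu_I,Pv_I\rangle|\le4R\tau\|Pv_I\|.
\]
The operator $G=\sum_{I\in\mathcal F}\langle\cdot,v_I\rangle v_I$ satisfies $\|G\|_{\Sc_2}^2=\sum_{I,J\in\mathcal F}\Gamma_{IJ}\lesssim\#\mathcal F$, by Claim 1. Hence
\[
\frac{\#\mathcal F}{16R^2}\le\sum_{I\in\mathcal F}\|Pv_I\|^2=\operatorname{Tr}(PG)\lesssim\mathcal N(\tau,T)^{1/2}(\#\mathcal F)^{1/2}.
\]
So $\#\mathcal F\lesssim R^4\mathcal N(\tau,T)$. Multiply by $\tau^p$, sum over $\tau=2^j$, and use \eqref{eq:count}.

\medskip
\noindent\textbf{Claim 4:} \emph{For $R$ large, independently of $f$, we have $\|t\|_p\lesssim\|g\|_p$.}
\medskip

By Lemma \ref{lem:column} and \eqref{eq:at}, $\|Tu_I\|\le(\Psi t)_I$, where $\Psi=C\Phi\circ\sum_l\theta^{ls}M_l$ for a constant $C$. The operator $\Psi$ is monotone, sublinear, and bounded on both $\ell^p$ and $\ell^2$. If $I$ is not good, then $t_I\le R^{-1}(\Psi t)_I$. Thus $t\le g+R^{-1}\Psi t$, and by iteration
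\[
t\le\sum_{j<n}R^{-j}\Psi^jg+R^{-n}\Psi^nt.
\]
Take $R$ larger than twice both norms of $\Psi$. Since $t\in\ell^2$, the last term tends to zero. The series converges in $\ell^p$, with norm $\lesssim\|g\|_p$.

\medskip
Claims 3 and 4 complete the proof.
\end{proof}

Lemma \ref{lem:osc} and Propositions \ref{prop:upper} and \ref{prop:lower} give the main result.

\begin{thm}\label{thm:A}
For $0<\alpha<1$, $p_*<p<\infty$ and $f\in C(X)$, we have $L_p(f)\simeq\|a(f)\|_p\simeq|f|_p$.
\end{thm}

\begin{example}[Optimality of $p_*$]\label{ex:sharp}
Given $Q>0$, put $\lambda=2^{-1/Q}$. Equip $Y=\{0,1\}^{\mathbb N_0}$ with the uniform measure and the ultrametric $d_0(x,y)=\lambda^{|x\wedge y|}$, where $|x\wedge y|$ is the first index at which $x$ and $y$ differ. Define
\[
H=\sum_{n\ge0}\lambda^nH_n,\qquad H_n(x,y)=(-1)^{x_n+y_n+\sum_{i<n}x_iy_i}.
\]
The function $H$ is bounded and Lipschitz in each variable.

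The operator with kernel $H_n$ vanishes on the orthogonal complement of the space of functions $w(x_0,\dots,x_{n-1})(-1)^{x_n}$. On that space it acts as the $n$-th tensor power of $\frac12\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. These spaces are mutually orthogonal. So $H$ has the singular value $\lambda^n2^{-n/2}=2^{-n/p_*}$ with multiplicity $2^n$, and $H\notin\Sc_{p_*}$.

Let $X$ consist of two copies of $Y$. Use $d_0$ within each copy, and put
\[
d(x,y)=(1+\varepsilon H(x,y))^{-1/(Q+s)}
\]
between the copies. For small $\varepsilon>0$, this quantity is at least $1/2$ and is $1$-Lipschitz in each variable. Hence $d$ is a metric, and $X$ is Ahlfors $Q$-regular.

The indicator $f$ of the first copy has $|f|_p<\infty$ for all $p$. However, an off-diagonal block of $T_f$ has kernel $1+\varepsilon H$. Thus $L_p(f)=\infty$ for every $p\le p_*$.
\end{example}

\section{Ideal spectral metric spaces}

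\subsection{The range of exponents}
The operator $\Da$ has compact resolvent \cite[Theorem 2.7]{GM}. By the next statement, every ideal spectral triple built from it over $C(X)$ gives an ideal spectral metric space, in the sense of \cite[Definition 3.2]{GM}.

\begin{prop}\label{prop:lip}
Let $0<\alpha<1$. Let $\mathcal I$ be a symmetrically normed ideal, or $\Sc_p$ with $0<p\le\infty$. Let $\mathcal A\subset C(X)$ be a dense unital $*$-subalgebra with $T_f\in\mathcal I$ for all $f\in\mathcal A$. Then the Monge--Kantorovi\v{c} metric of $f\mapsto\|T_f\|_{\mathcal I}$ on $\mathcal A$ generates the weak $*$-topology.

For $\mathcal I=\Sc_p$ with $p_*<p<\infty$, such an algebra exists if and only if the continuous functions with $|f|_p<\infty$ separate points.
\end{prop}

\begin{proof}
We use the compactness argument of \cite{Rie}. The norm of $\mathcal I$ dominates a multiple of the operator norm. By \eqref{eq:holder} and the Arzel\`a--Ascoli theorem, the set $\{f\in\mathcal A:\|T_f\|_{\mathcal I}\le1,\ f(x_0)=0\}$ is totally bounded in $C(X)$, for any fixed $x_0\in X$. So the metric is finite and weak $*$-continuous. It separates states because $\mathcal A$ is dense. A continuous metric on a compact space generates its topology.

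The last assertion follows from Theorem \ref{thm:A} and the Stone--Weierstrass theorem, since the continuous functions with $|f|_p<\infty$ form a unital $*$-algebra.
\end{proof}

In the rest of the paper, $0<s<\beta\le1$.

\begin{prop}\label{prop:range}
For $f\in\Hol_\beta(X,d)$, the $n$-th singular value of $T_f$ is $\lesssim n^{-1/p_c}\Hol_\beta(f)$. On every $X$ there is $f\in\Hol_\beta(X,d)$ with $T_f\notin\Sc_{p_c}$.
\end{prop}

\begin{proof}
Let $\Hol_\beta(f)=1$. Schur's test gives $\|T_{f,m}\|\lesssim\theta^{m(\beta-s)}$, so $T_f=\sum_mT_{f,m}$. Let $\mathrm E_n$ be the conditional expectation onto $\D_n$. For $m<n$, the kernel of $T_{f,m}(1-\mathrm E_n)$ is supported in $W_m$ and is
\[
\lesssim\theta^{-m(Q+s)}\big(\theta^{n\beta}+\theta^{m\beta}\theta^{n-m}\big)\lesssim\theta^{n\beta-m(Q+s)}.
\]
Hence $\|T_{f,m}(1-\mathrm E_n)\|\lesssim\theta^{n\beta-ms}$ for $m<n$. Summing over all $m$ gives $\|T_f(1-\mathrm E_n)\|\lesssim\theta^{n(\beta-s)}$. As $\mathrm E_n$ has rank $\simeq\theta^{-nQ}$, the first assertion follows.

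For the second, put $p=p_c$, $b_n(f)=\sum_{I\in\D_n}a_I(f)^p$ and $b=\sum_nb_n$. Each $b_n$ is continuous for the uniform norm. By Theorem \ref{thm:A}, it is enough to derive a contradiction from the finiteness of $b$ on $\Hol_\beta(X,d)$. In that case Baire's theorem gives
\[
B:=\sup\{b(f):f\text{ real},\ \Hol_\beta(f)<1\}<\infty.
\]
Fix such an $f$, and choose $\Lambda\in[\frac12,1)$ with $\Lambda>\Hol_\beta(f)$. Put $Z_n=\{z_I:I\in\D_n\}$ and consider the McShane extension
\[
g_n(x)=\min_{z\in Z_n}\big(f(z)+\Lambda d(x,z)^\beta\big).
\]
Then $\Hol_\beta(g_n)\le\Lambda$, $g_n=f$ on $Z_n$, and $0\le g_n-f\lesssim\theta^{n\beta}$.

By a volume comparison, there is $c>0$, depending only on $X$, such that every $I\in\D_n$ contains a point $x_I$ with $\dist(x_I,Z_n)\ge c\theta^n$. If $z$ attains the minimum at $x_I$, then
\[
(\Lambda-\Hol_\beta(f))\,d(x_I,z)^\beta\le g_n(x_I)-f(x_I)\lesssim\theta^{n\beta}.
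\]
So $z\in(I^{(l)})^*$ for some $l$ independent of $n$ and $I$. It follows that, for $n\geq l$,
\[
\tfrac12(c\theta^n)^\beta\le g_n(x_I)-g_n(z_I)+f(z_I)-f(z)\le\theta^{ns}a_I(g_n)+\theta^{(n-l)s}a_{I^{(l)}}(f).
\]
Divide by $\theta^{ns}$, take $p$-th powers, and sum over $I\in\D_n$. Since $(\beta-s)p=Q$, we obtain
\[
\gamma\le b_n(g_n)+C_l\,b_{n-l}(f),
\]
where $\gamma>0$ does not depend on $f$. Now $b_{n-l}(f)\to0$, and $b_m(g_n)\to b_m(f)$ for each fixed $m$. Therefore
\[
B\ge\liminf_nb(g_n)\ge b(f)+\gamma.
\]
Taking the supremum over $f$ gives a contradiction.
\end{proof}

\subsection{Distances between states}\label{sec:states}
An \emph{$I$-bump} is a function $g$ that vanishes outside $I^*$ and satisfies $|g|\le1$ and $\Hol_1(g)\le\ell_I^{-1}$. For each $n$, fix a partition of unity $(\zeta_I)_{I\in\D_n}$ in which every $\zeta_I\geq0$ is a uniformly bounded multiple of an $I$-bump. For instance, one can normalise the functions $(1-\dist(\cdot,I)/\ell_I)_+$.

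\begin{lemma}\label{lem:bumps}
Let $p_c<p<\infty$. Every finite sum $f=\sum_I\lambda_I\ell_I^sg_I$, where $g_I$ is an $I$-bump, satisfies $L_p(f)\lesssim\|\lambda\|_p$.
\end{lemma}

\begin{proof}
For $J\in\D_m$, bounded overlap gives
\[
a_J(f)\lesssim\sum_n\theta^{(n-m)s}\min\{1,\theta^{m-n}\}\max\{|\lambda_I|:I\in\D_n,\ I^*\cap J^*\ne\varnothing\}.
\]
For $l\ge0$, the terms with $n=m+l$ have $\ell^p$-norm $\lesssim\theta^{ls}\|\lambda\|_p$. The terms with $n=m-l$ have $\ell^p$-norm $\lesssim\theta^{l(1-s-Q/p)}\|\lambda\|_p$. Both bounds decay geometrically, because $s+Q/p<\beta\le1$. Apply Proposition \ref{prop:upper}.
\end{proof}

\begin{prop}\label{prop:points}
Part \textup{(2)} of Theorem B holds.
\end{prop}

\begin{proof}
The assertion about the topology follows from Propositions \ref{prop:lip} and \ref{prop:range}. For $f\in\Hol_\beta(X,d)$, the numbers $L_p(f)$ decrease to $L_\infty(f)$. So $\rho_p$ increases to $\rho_\infty$, and the convergence is uniform by Dini's theorem.

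By \eqref{eq:holder},
\[
\rho_p(\delta_x,\delta_y)\le\rho_\infty(\delta_x,\delta_y)\lesssim d(x,y)^s.
\]
For the lower bound we may take $p_0$ finite. Let $r=d(x,y)\in(\theta^{n+1},\theta^n]$ and $g=(1-d(\cdot,x)/r)_+$. Then $g(x)-g(y)=1$, and $\theta g$ is a $J_n(x)$-bump. By Lemma \ref{lem:bumps}, $L_p(g)\le L_{p_0}(g)\lesssim r^{-s}$ for all $p\geq p_0$.
\end{proof}

\begin{prop}\label{prop:formula}
Part \textup{(3)} of Theorem B holds.
\end{prop}

\begin{proof}
Put $\nu=\varphi-\psi$ and $\rho=\rho_p(\varphi,\psi)$, and define
\[
w_I=\ell_I^s|\nu(\zeta_I)|,\qquad\omega_I=\ell_I^s\sup\{|\nu(g)|:g\text{ is an $I$-bump}\}.
\]
Lemma \ref{lem:bumps} and duality give $\|w\|_q\lesssim\|\omega\|_q\lesssim\rho<\infty$.

Next, let $f\in\Hol_\beta(X,d)$ and $P_nf=\sum_{I\in\D_n}f(z_I)\zeta_I$. The function $P_0f$ is constant, $P_nf\to f$ uniformly, and
\[
P_{n+1}f-P_nf=\sum_{I\in\D_n}\zeta_I\sum_{J\in\D_{n+1}}\big(f(z_J)-f(z_I)\big)\zeta_J.
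\]
The term indexed by $I$ is $\lambda_I\ell_I^s$ times an $I$-bump. Here $0\le\lambda_I\lesssim a_I+\sum_Ja_J$, the sum being over the boundedly many $J\in\D_{n+1}$ with $J^*\cap I^*\ne\varnothing$. By Proposition \ref{prop:lower},
\[
|\nu(f)|\le\sum_I\lambda_I\omega_I\lesssim L_p(f)\|\omega\|_q.
\]
Thus $\rho\lesssim\|\omega\|_q$.

Finally, let $g$ be an $I$-bump with $I\in\D_n$, and let $l\geq1$. Write
\[
g=\sum_Jg(z_J)\zeta_J+\sum_J(g-g(z_J))\zeta_J,
\]
where $J\in\D_{n+l}$ and $J^*\cap I^*\ne\varnothing$. Each term of the second sum is $O(\theta^l)$ times a $J$-bump. Hence $\omega_I\lesssim\theta^{-ls}\sum_J(w_J+\theta^l\omega_J)$. Each $I$ involves $\lesssim\theta^{-lQ}$ cubes $J$, and each $J$ occurs for boundedly many $I$. H\"older's inequality gives
\[
\|\omega\|_q\lesssim\theta^{-l(s+Q/p)}\big(\|w\|_q+\theta^l\|\omega\|_q\big).
\]
Since $s+Q/p<1$, the last term can be absorbed when $l$ is large. So $\|\omega\|_q\lesssim\|w\|_q$.
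\end{proof}

\subsection{The operator norm}
We use the $T1$ theorem on spaces of homogeneous type \cite{DJS,Ch} in the following form. Let $T$ be a bounded integral operator whose kernel $K$ is antisymmetric and satisfies
\[
|K(x,y)|\le\frac{A}{d(x,y)^Q},\qquad|K(x,y)-K(x',y)|\le\frac{A\,d(x,x')^s}{d(x,y)^{Q+s}}
\]
whenever $2d(x,x')\le d(x,y)$. Then $A+\|T\|\simeq A+\|T1\|_{\BMO}$. The weak boundedness hypothesis and the condition on the transpose both follow from antisymmetry.

\begin{prop}\label{prop:T1}
For $f\in\Hol_\beta(X,d)$ we have $L_\infty(f)\simeq\Hol_s(f)+\|\Da f\|_{\BMO}$.
\end{prop}

\begin{proof}
The kernel $K_f$ is antisymmetric. Splitting its differences as in Lemma \ref{lem:column} shows that it satisfies the above bounds with $A\simeq\Hol_s(f)$. Moreover, $T_f1=\Da f$, and $A\lesssim\|T_f\|$ by \eqref{eq:holder}.
\end{proof}

The term $\Da f$ depends on cancellations between scales. The next construction shows that a bi-Lipschitz change of metric can create such cancellations.

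\begin{thm}\label{thm:C}
For every $0<s<1$ there is a Cantor set with an Ahlfors regular measure and bi-Lipschitz equivalent metrics $d,d_0$ such that $\rho_\infty^d/\rho_\infty^{d_0}$ is unbounded on pairs of distinct states.
\end{thm}

\begin{proof}
Choose $0<\lambda<1$ with $\varepsilon:=\lambda^s\le1/40$. Choose a multiple $N$ of $9$ so large that $Q=\log N/\log(1/\lambda)$ satisfies $32^{1/Q}\le1+\lambda/4$. Let $X=\{1,\dots,N\}^{\mathbb N_0}$, with the uniform probability measure and the ultrametric $d_0(x,y)=\lambda^{|x\wedge y|}$.

Let $\xi$ be a function on the alphabet taking the values $-1,0,1$ with probabilities $\frac49,\frac19,\frac49$, and put $\chi=1-\xi^2$. Set $\kappa(a,b)=1/32$ if $\xi(a)\xi(b)=-1$, and $\kappa(a,b)=1$ otherwise. For numbers $\tau_n\in[0,\frac34]$ to be chosen, define
\[
\kappa_n(x,y)=\kappa(x_n,y_n)+\tau_n\big[\chi(x_n)\xi(y_n)\xi(x_{n+1})+\chi(y_n)\xi(x_n)\xi(y_{n+1})\big]
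\]
and
\[
d(x,y)=\lambda^n\kappa_n(x,y)^{-1/(Q+s)},\qquad n=|x\wedge y|.
\]
At most one term in the bracket is non-zero, and then $\kappa(x_n,y_n)=1$. Thus $1/32\le\kappa_n\le2$, and $1-\lambda/4\le d/d_0\le1+\lambda/4$.

\medskip
\noindent\textbf{Claim 1:} \emph{The function $d$ is a metric.}
\medskip

It is symmetric. Given distinct $x,y,z$ with $|x\wedge y|=n$, we may assume $|y\wedge z|\le n$. If $|x\wedge z|\ge n+2$, then $d(z,y)=d(x,y)$. Otherwise,
\[
d(x,z)+d(z,y)\ge(1-\lambda/4)(1+\lambda)\lambda^n\ge(1+\lambda/4)\lambda^n\ge d(x,y).
\]

\medskip
Let $\Delta$ and $\Delta_0$ be the Laplacians of $d$ and $d_0$. For locally constant $u$ we have $\Delta u=\sum_m\varepsilon^{-m}G_mu$, where
\[
G_mu(x)=\mathbb E\big[1_{\{y_m\ne x_m\}}(u(x)-u(y))\kappa_m(x,y)\big].
\]
In this expectation, $y_i=x_i$ for $i<m$, and the other digits of $y$ are independent and uniform. The function $D_m(x)=\mathbb E[1_{\{y_m\ne x_m\}}\kappa_m(x,y)]$ receives no contribution from the bracket. So it depends only on $x_m$, lies in $[0,1]$, and equals $1-1/N$ when $\chi(x_m)=1$.

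Partition $\mathbb N_0$ into intervals, called blocks, so that for every $r\ge1$ exactly $16^r$ of them have length $r+1$. Put
\[
e_j=\frac5{36}+\Big(1-\frac1N\Big)\sum_{i=1}^j\varepsilon^i\ \in\ \Big[\frac5{36},\frac5{36}+\frac1{39}\Big].
\]
On a block $\{b,\dots,b+r\}$, set $\tau_{b+j}=t_j$, where
\begin{equation}\label{eq:rec}
t_r=0,\qquad t_{j-1}=\tfrac92e_j-\tfrac{16}9\varepsilon t_j\quad(1\le j\le r).
\end{equation}
By downward induction, $0\le t_j\le\frac34$. For this block define
\[
U_j(x)=\chi(x_b)\cdots\chi(x_{b+j-1})\,\xi(x_{b+j})\quad(0\le j\le r),\qquad u_b=\varepsilon^b\sum_{j=0}^r(4\varepsilon)^jU_j.
\]
The functions $U_j$ have disjoint supports, and $\|U_j\|_2^2=\frac89\,9^{-j}$.

\medskip
\noindent\textbf{Claim 2:} \emph{The function $\Delta u_b$ is bounded by $2$, depends only on $x_0,\dots,x_{b+r}$, and has conditional mean zero given $x_0,\dots,x_{b-1}$.}
\medskip

Let $n=b+j$. Clearly $G_mU_j=0$ for $m>n$. For $m=n$, the term $\kappa$ contributes $(\frac19+\frac49\cdot\frac2{32})U_j$, and only the first term of the bracket survives. Therefore
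\[
G_nU_j=\tfrac5{36}U_j-\tfrac89t_jU_{j+1}.
\]
For $m<n$ we have $G_mU_j=D_mU_j-\mathbb E[1_{\{y_m\ne x_m\}}U_j(y)\kappa_m(x,y)]$. Since $\xi(y_n)$ has mean zero, this expectation vanishes unless $m=n-1$. In that case it equals $\frac19\cdot\frac89t_{j-1}U_{j-1}$ if $j\ge1$. It vanishes if $j=0$, because $\tau_{b-1}=0$.

With $t_{-1}=0$ and $R_b=\sum_{m<b}\varepsilon^{b-m}D_m\in[0,1]$, we obtain
\[
\varepsilon^b\Delta U_j=\varepsilon^{-j}\big(e_jU_j-\tfrac89t_jU_{j+1}-\tfrac8{81}\varepsilon t_{j-1}U_{j-1}\big)+R_bU_j.
\]
Multiply by $(4\varepsilon)^j$ and sum over $j$. Apart from the terms containing $R_b$, the coefficient of $U_j$ for $j\ge1$ is
\[
4^{j-1}\big(4e_j-\tfrac89t_{j-1}-\tfrac{128}{81}\varepsilon t_j\big),
\]
which is zero by \eqref{eq:rec}. Hence
\[
\Delta u_b=\big(\tfrac5{36}-\tfrac{32}{81}\varepsilon t_0\big)U_0+R_b\sum_{j=0}^r(4\varepsilon)^jU_j.
\]
The claim follows, as $R_b$ depends only on $x_0,\dots,x_{b-1}$.

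\medskip
Let $f_r$ be the sum of the functions $u_b$ over the $16^r$ blocks of length $r+1$.

\medskip
\noindent\textbf{Claim 3:} \emph{We have $L_\infty^d(f_r)\lesssim4^r$ and $\|\Delta_0f_r\|_2\gtrsim(16/3)^r$.}
\medskip

We can write $f_r=\sum_nF_n$, where $F_n$ depends only on $x_0,\dots,x_n$ and $|F_n|\le4^r\varepsilon^n$. So $\Hol_s(f_r)\lesssim4^r$.

Fix a cylinder set. By Claim 2, the blocks lying entirely among its prescribed digits contribute a constant to $\Delta f_r$. At most one block is partly prescribed. The remaining blocks contribute functions that are bounded by $2$ and orthogonal on the cylinder. Thus the mean oscillation of $\Delta f_r$ on the cylinder is $\lesssim(16^r)^{1/2}=4^r$. Every ball lies in a cylinder of comparable measure, so $\|\Delta f_r\|_{\BMO}\lesssim4^r$. Proposition \ref{prop:T1} gives the first estimate.

For $d_0$, the computation of Claim 2 with $\kappa_m\equiv1$ shows that $U_j$ is an eigenfunction of $\Delta_0$, with eigenvalue at least $\varepsilon^{-b-j}$. These eigenfunctions are orthogonal, also across different blocks. Keeping only $j=r$ in each block gives
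\[
\|\Delta_0f_r\|_2^2\ge16^r\cdot16^r\cdot\tfrac89\,9^{-r}.
\]

\medskip
To conclude, consider the real measure $\nu=(\Delta_0^2f_r)\,\mu$. It is non-zero and has total mass zero, so $\nu=c(\varphi-\psi)$ for some $c>0$ and distinct states $\varphi,\psi$. For $g\in\Hol_\beta(X,d_0)$,
\[
|\nu(g)|=|\langle\Delta_0g,\Delta_0f_r\rangle|\le L^{d_0}_\infty(g)\,\|\Delta_0f_r\|_2,
\]
because $\Delta_0g=[\Delta_0,g]1$. On the other hand, $\nu(f_r)=\|\Delta_0f_r\|_2^2$. By Claim 3,
\[
\frac{\rho^d_\infty(\varphi,\psi)}{\rho^{d_0}_\infty(\varphi,\psi)}\ge\frac{\|\Delta_0f_r\|_2}{L^d_\infty(f_r)}\gtrsim\Big(\frac43\Big)^r,
\]
which is unbounded in $r$.
\end{proof}

\begin{remark}
The construction needs $Q$ to be large in terms of $s$. We do not determine for which pairs $(Q,s)$ the metric $\rho_\infty$ is a bi-Lipschitz invariant. Its restriction to points always is, by Theorem B.
\end{remark}

\end{document}
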